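\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\BAPA}{\m{BAPA}}
\newcommand{\PA}{\m{PA}}
\newcommand{\NEXP}{\m{NEXP}}
\newcommand{\NNEXP}{\m{2NEXP}}
\newcommand{\SE}[1]{\Sigma^{\m{EXP}}_{#1}}
\newcommand{\SEE}[1]{\Sigma^{\m{2EXP}}_{#1}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\imp}{\Rightarrow}

\title{The Exact Cost of Quantifier Alternation\\ for Sets with Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Specifications of data structures often relate sets of objects to their sizes, and use quantifiers to hide auxiliary sets. The resulting verification conditions belong to Boolean algebra with Presburger arithmetic ($\BAPA$) and have few quantifier alternations. Kuncak and Rinard decide $\BAPA$ by an exponential translation into Presburger arithmetic that preserves the number of alternations. For every fixed number $k\ge2$ of quantifier blocks, the upper bound obtained in this way is exponentially far from the lower bound inherited from Presburger arithmetic. This paper closes the gap for every $k$.

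We show that an entire block of set and integer quantifiers can be eliminated in singly exponential time. This gives an exponential translation into Presburger arithmetic that \emph{removes} an alternation, and we prove that the resulting bounds are optimal. Satisfiability of $\Sigma_2$ formulas is $\NEXP$-complete, satisfiability of $\Sigma_3$ formulas is $\NNEXP$-complete, and for every $k\ge3$ satisfiability of $\Sigma_k$ formulas is complete for level $k-2$ of the weak doubly exponential hierarchy. These results extend to infinite sets. When the number of alternations is unrestricted, we show that sentences of length $\ell$ require nondeterministic time $2^{2^{\Omega((\ell/\log\ell)^2)}}$. The exponent is tight for prenex sentences, whereas for Presburger arithmetic it is linear in $\ell$.
\end{abstract}

\section{Introduction}

A verifier that tracks both the content and the size of a container needs a logic with sets, integers, and a cardinality operator connecting the two. The first-order theory $\BAPA$ is such a logic. Kuncak and Rinard~\cite{KR04} gave an algorithm, called $\alpha$, that translates a $\BAPA$ sentence into an exponentially larger formula of Presburger arithmetic ($\PA$) with the same quantifier alternations. Kuncak, Nguyen, and Rinard~\cite{KNR06} later showed that $\BAPA$ and $\PA$ are complete for the same class of alternating doubly exponential time. At the other extreme, the existential fragments of both theories are $\m{NP}$-complete~\cite{KR07}.

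Many verification conditions lie between these extremes. An implication between two existentially quantified specifications, for instance, has two quantifier blocks. Haase~\cite{Haase14} determined the complexity of $\PA$ for each fixed number of blocks. His theorem gives a lower bound for $\BAPA$ directly and an upper bound through $\alpha$, but the two differ by an exponential. We are not aware of better bounds in the literature.

We show that the upper bound can be improved for every $k\ge 2$, and the lower bound for every $k\ge3$, until they meet. Figure~\ref{fig:results} gives the result. With two blocks, sets add nothing to the complexity of arithmetic. A third block raises the complexity of $\BAPA$ by a full exponential.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|c}
\text{prefix} & \text{lower bound from }\PA & \text{upper bound from }\alpha & \text{this paper}\\ \hline
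\Sigma_2 & \NEXP & \NNEXP & \NEXP\text{-complete}\\
\Sigma_3 & \SE{2} & \SEE{2} & \NNEXP\text{-complete}\\
\Sigma_k,\ k\ge3 & \SE{k-1} & \SEE{k-1} & \SEE{k-2}\text{-complete}
\end{array}
\]
\caption{Satisfiability of $\BAPA$ Formulas with a Fixed Number of Quantifier Blocks\label{fig:results}}
\end{figure}

\paragraph{Contributions and Overview.}
Section~\ref{sec:example} gives an example, and Section~\ref{sec:background} states the known results that we use. Our contributions are the following.
\begin{enumerate}
\item We {\bf eliminate a block} of set and integer quantifiers in singly exponential time (Theorem~\ref{thm:qe}). This extends to $\BAPA$ a theorem of Haase, Krishna, Madnani, Mishra, and Zetzsche~\cite{HKMMZ24} about $\PA$.
\item We obtain an {\bf algorithm} $\beta$ that, like $\alpha$, translates $\BAPA$ into $\PA$ in exponential time, but produces one quantifier block fewer (Theorem~\ref{thm:beta}).
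\item We prove matching lower bounds, which give the {\bf exact complexity} of every level of the alternation hierarchy (Theorem~\ref{thm:main}). This is our main result. It also limits further improvements of $\beta$ (Corollary~\ref{cor:optimal}).
\item We show that the {\bf quadratic exponent} in the bound $2^{2^{O(\ell^2)}}$ of~\cite{KR04} is necessary up to logarithmic factors (Theorem~\ref{thm:quadratic}).
\item We extend the elimination and the classification to {\bf infinite sets} (Theorem~\ref{thm:infinite}).
\end{enumerate}

\section{Example}\label{sec:example}

Consider a scheduler whose jobs belong to overlapping classes $x_1,\ldots,x_p$. Its invariant says that the jobs can be divided between two servers so that each server receives half of every class:
\[
\m{Bal}(x_1,\ldots,x_p)\ \equiv\ \exists y.\ \bigwedge_{i=1}^p 2\,|x_i\cap y|=|x_i|.
\]
A procedure that adds a pair $e$ of new jobs to the first class has the verification condition
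\[
\forall x_1,\ldots,x_p,e.\ \ \m{Bal}(x_1,\ldots,x_p)\land |e|=2\land e\cap\bigcup_i x_i=\emptyset\ \imp\ \m{Bal}(x_1\cup e,x_2,\ldots,x_p),
\]
whose prenex form has a universal block followed by an existential block.

For $p=2$, the invariant says that $|x_1|$ and $|x_2|$ are even. For larger $p$ it depends on how the classes overlap: the sets $\{1,2\},\{2,3\},\{1,3\}$ have even sizes but violate it. The algorithm $\alpha$ accounts for the overlaps by replacing $\exists y$ with $2^{p+1}$ integer quantifiers, one for each region of the Venn diagram. General procedures for $\PA$ eliminate that many quantifiers in time doubly exponential in $p$.

However, $\m{Bal}$ observes only $2p$ cardinalities. We will show that, whenever a formula observes $d$ cardinalities, there is a witness that splits at most $d$ regions into large parts. Every other region goes, up to a bounded number of elements, to one side. Moreover, a singly exponential list contains all the choices of sides that need to be tried.

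\section{Overview of $\BAPA$ and Known Bounds}\label{sec:background}

\paragraph{Syntax and semantics.}
Set terms are built from set variables, $\emptyset$, and $\Univ$ by union, intersection, and complement $b^c$. Integer terms are linear combinations of integer variables, constants, and cardinalities $|b|$ of set terms. Atomic formulas are $b_1=b_2$, $b_1\subseteq b_2$, $t_1=t_2$, $t_1<t_2$, and divisibility of an integer term by a constant. Formulas use $\land,\lor,\lnot,\imp$ and quantifiers of both sorts; $\exists^+$ ranges over $\N$. The formulas without set terms form $\PA$. Until Section~\ref{sec:infinite}, set variables range over the subsets of a finite universe $\Univ$, and a formula is satisfiable if it holds for some such universe and some values of its free variables.

The \emph{length} of a formula is measured in bits, with constants and variable indices written in binary. A $\Sigma_k$ formula is a prenex formula whose prefix consists of $k$ alternating, possibly empty, blocks starting with $\exists$. A block may mix the two sorts. The class $\Pi_k$ is dual. We state our results for satisfiability of $\Sigma_k$ formulas. This also covers satisfiability of $\Pi_{k-1}$ formulas with free variables and, by complementation, validity of $\Pi_k$ formulas.

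\paragraph{Complexity classes.}
Write $\exp_2(x)=2^{2^x}$. The classes $\SE{i}$ and $\SEE{i}$ consist of the languages accepted in time $2^{\poly(\ell)}$ and $\exp_2(\poly(\ell))$, respectively, by alternating Turing machines with $i$ phases, the first of which is existential. Thus $\SE1=\NEXP$ and $\SEE1=\NNEXP$. Completeness refers to polynomial-time many-one reductions.

\paragraph{The algorithm $\alpha$.}
Put $x^1=x$ and $x^0=x^c$. The \emph{cubes} of $x_1,\ldots,x_p$ are the sets $s_\sigma=x_1^{\sigma_1}\cap\cdots\cap x_p^{\sigma_p}$ for $\sigma\in\{0,1\}^p$; they partition $\Univ$. A new set can split each cube into two parts of any sizes with the correct sum. The algorithm $\alpha$ replaces each set quantifier by quantifiers over these sizes.

\begin{fact}[\cite{KR04}]\label{fac:alpha}
Given a $\Sigma_k$ sentence $F$ of length $\ell$ with $S$ set variables, $\alpha$ computes in time $(\ell 2^S)^{O(1)}$ a $\Sigma_k$ formula $\alpha(F)(u)$ of $\PA$ such that $F$ holds in a universe of size $u$ iff $\alpha(F)(u)$ holds. The same is true for $\Pi_k$.
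\end{fact}

\begin{fact}[\cite{MKR05,KR07}]\label{fac:small}
A satisfiable quantifier-free $\BAPA$ formula of length $\ell$ has a model with $2^{\poly(\ell)}$ elements.
\end{fact}

\paragraph{Presburger arithmetic.}
We use three results about $\PA$.

\begin{fact}[\cite{HKMMZ24}]\label{fac:qe}
Given an existential $\PA$ formula of length $\ell$, an equivalent quantifier-free formula can be computed in time $2^{\poly(\ell)}$.
\end{fact}

\begin{fact}[see~\cite{Haase14}]\label{fac:haase}
Truth of $\Sigma_1$ sentences of $\PA$ is in $\m{NP}$. For each $i\ge1$, truth of $\Sigma_{i+1}$ sentences of $\PA$ is $\SE{i}$-complete.
\end{fact}

Haase works over $\N$ without divisibility atoms. This makes no difference: an integer is a difference of natural numbers, and the quotient and remainder of a division by a constant can be bound in the innermost block, whichever its kind.

\begin{fact}[\cite{RL78}]\label{fac:rl}
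Truth of a prenex $\PA$ sentence of length $\ell$ with $k\ge1$ blocks can be decided in space $2^{\ell^{O(k)}}$.
\end{fact}

\section{A Quantifier Block Can Be Eliminated in Exponential Time}\label{sec:qe}

This section develops the algorithm $\beta$. Section~\ref{sec:system} turns a block of set quantifiers into a system of linear equations. Section~\ref{sec:normal} finds solutions of a special form, and Section~\ref{sec:describe} describes their existence without quantifiers.

\subsection{From Set Quantifiers to Linear Equations}\label{sec:system}

Consider an existential formula $F$ with free set variables $x_1,\ldots,x_p$ and a tuple $v$ of free integer variables. After expressing inclusions and equalities of sets through atoms $|b|=0$, we can write it as
\begin{equation}\label{eq:block}
F\ \equiv\ \exists y_1,\ldots,y_q.\ G(|b_1|,\ldots,|b_d|,v),
\end{equation}
where $d\ge1$ and $G(t,v)$ is an existential $\PA$ formula that contains the integer quantifiers of the block.

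Index the cubes of $x_1,\ldots,x_p,y_1,\ldots,y_q$ by $J=\{0,1\}^p\times\{0,1\}^q$. We call the elements of $J$ \emph{columns}, and we call $J_\sigma=\{\sigma\}\times\{0,1\}^q$ the \emph{group} $\sigma$. For a column $j$, let $a_j\in\{0,1\}^d$ list the truth values of $b_1,\ldots,b_d$, read as propositional formulas, under the assignment $j$. Then $b_i$ is the disjoint union of the cubes $j$ with $(a_j)_i=1$. For $l=(l_\sigma)_\sigma$ and $t\in\Z^d$, let $\m{Split}(l,t)$ mean that the system
\begin{equation}\label{eq:system}
\sum_{j\in J_\sigma}z_j=l_\sigma\quad(\sigma\in\{0,1\}^p),\qquad\qquad \sum_{j\in J}z_ja_j=t
\end{equation}
has a solution $z\in\N^J$. The sets $y_1,\ldots,y_q$ can divide each $s_\sigma$ into $2^q$ parts of any sizes that sum to $|s_\sigma|$. Therefore $F$ is equivalent to
\begin{equation}\label{eq:arith}
\exists t.\ \m{Split}(l,t)\land G(t,v)
\end{equation}
with $|s_\sigma|$ substituted for $l_\sigma$. The system~\eqref{eq:system} has exponentially many equations and unknowns, but only $d$ of the equations connect different groups.

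\subsection{A Short List of Solution Patterns}\label{sec:normal}

Let $A$ be the matrix of~\eqref{eq:system}, and let $\kappa=(2d+1)!$. A \emph{circuit} is a nonzero real vector $g$ with $Ag=0$ whose support is minimal under inclusion. Every vector $g$ in the kernel of $A$ is a sum of circuits, each of which is positive only where $g$ is positive and negative only where $g$ is negative~\cite{Rockafellar69}.

\begin{lemma}\label{lem:circuit}
Every circuit has a positive multiple whose entries are integers of absolute value at most $\kappa$.
\end{lemma}
\begin{proof}
Suppose that the support has $c$ columns and meets $h$ groups. The entries of the circuit sum to zero in each group, so $c\ge2h$. By minimality these columns have rank $c-1$. They vanish outside $h+d$ rows, so $c-1\le h+d$. Hence $h\le d+1$ and $c-1\le 2d+1$. By Cramer's rule, the entries of some positive multiple of the circuit are, up to sign, minors of $A$ of order $c-1$. Because $A$ is a $0/1$ matrix, these minors are at most $\kappa$ in absolute value.
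\end{proof}

\begin{lemma}\label{lem:patterns}
One can compute, in time $2^{\poly(p+q+d)}$, a family $\mathcal B$ of subsets of $J$ such that:
\begin{enumerate}
\item each $B\in\mathcal B$ meets every group and has at most $2^p+d$ elements;
\item for all $l$ and $t$ with $\m{Split}(l,t)$, there are a solution $z$ of~\eqref{eq:system} and a set $B\in\mathcal B$ such that $z_j<\kappa$ for all $j\notin B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the columns, in any order, the weights $\omega_j=(\kappa+1)^0,(\kappa+1)^1,\ldots,(\kappa+1)^{|J|-1}$. Each weight exceeds $\kappa$ times the sum of the smaller ones, so Lemma~\ref{lem:circuit} gives $\omega\cdot g\ne0$ for every circuit $g$. For $u\in\R^d$, let $B(u)$ consist of the columns $j$ that minimize $\omega_j-u\cdot a_j$ within their group. We will take $\mathcal B$ to be a family of sets $B(u)$.

\emph{Every $B(u)$ has property 1.} It meets every group by definition. Let $\mu_\sigma$ be the minimum in group $\sigma$. A circuit $g$ with support in $B(u)$ would satisfy
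\[
\omega\cdot g=\sum_\sigma\mu_\sigma\sum_{j\in J_\sigma}g_j+u\cdot\sum_{j\in J}g_ja_j=0,
\]
which is impossible. The columns in $B(u)$ are thus linearly independent, and $A$ has $2^p+d$ rows.

\emph{Some $B(u)$ contains all large coordinates.} Given $l$ and $t$, choose a solution $z\in\N^J$ that minimizes $\omega\cdot z$, and let $L=\{j: z_j\ge\kappa\}$. Suppose that a real vector $g$ satisfies
\begin{equation}\label{eq:improve}
Ag=0,\qquad \omega\cdot g<0,\qquad g_j\ge0\ \text{ for } j\notin L.
\end{equation}
Then one of the circuits in the decomposition of $g$ also satisfies~\eqref{eq:improve}. Scale this circuit as in Lemma~\ref{lem:circuit} and add it to $z$. The result is a nonnegative integer solution of smaller weight, a contradiction. So~\eqref{eq:improve} has no solution. By Farkas' lemma there are real numbers $\mu_\sigma$ and a vector $u$ such that $\mu_\sigma+u\cdot a_j\le\omega_j$ for all $\sigma$ and $j\in J_\sigma$, with equality when $j\in L$. It follows that $L\subseteq B(u)$.

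\emph{Few vectors $u$ suffice.} The set $\{u: L\subseteq B(u)\}$ is the polyhedron defined by the inequalities
\[
u\cdot(a_{j'}-a_j)\le\omega_{j'}-\omega_j\qquad(j\in L,\ j'\text{ in the group of }j).
\]
We have shown that it is nonempty. A minimal face of a nonempty polyhedron is the full solution set of some of its inequalities turned into equations~\cite[Theorem~8.4]{Schrijver86}, and in $\R^d$ at most $d$ equations are needed. Accordingly, enumerate all systems of at most $d$ equations of the form $u\cdot(a_{j'}-a_j)=\omega_{j'}-\omega_j$, including the empty system. For each consistent system, compute one rational solution $u$ and put $B(u)$ into $\mathcal B$. This family has property~2. There are at most $(|J|^2+1)^d$ systems, and each is processed in time polynomial in $|J|$ and $d$.
\end{proof}

\subsection{The Quantifier-Free Formula}\label{sec:describe}

Once $B$ is fixed, the unknowns outside $B$ are bounded. They can still have doubly exponentially many joint values, so we do not enumerate them. We record only their total contribution to $t$.

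\begin{lemma}\label{lem:arith}
Given vectors $a_j\in\{0,1\}^d$ for $j\in J$ and an existential $\PA$ formula $G$ of length $\ell$, one can compute in time $2^{\poly(p+q+d+\ell)}$ a quantifier-free $\PA$ formula that is equivalent to~\eqref{eq:arith} for all nonnegative $l$ and all $v$.
\end{lemma}
\begin{proof}
Fix $B\in\mathcal B$. In each group $\sigma$ choose a \emph{main} column $j_\sigma\in B$, and let $X$ be the set of the remaining columns of $B$. Then $|X|\le d$. Let $\Theta$ be the set of the at most $d$ groups that meet $X$. For $j\in J_\sigma$ put $\bar a_j=a_j-a_{j_\sigma}$. Eliminating the unknowns of the main columns turns~\eqref{eq:system} into
\begin{equation}\label{eq:reduced}
\sum_{j\in J_\sigma\setminus\{j_\sigma\}}z_j\le l_\sigma\quad(\text{all }\sigma),\qquad\quad
t=\sum_\sigma l_\sigma a_{j_\sigma}+\sum_{j\in X}z_j\bar a_j+\sum_{j\notin B}z_j\bar a_j .
\end{equation}
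By Lemma~\ref{lem:patterns}, it suffices to express, for each $B$, that~\eqref{eq:reduced} has a nonnegative integer solution with $G(t,v)$ and with $z_j<\kappa$ for $j\notin B$. For such a solution, every partial sum of the last sum in~\eqref{eq:reduced} lies in
\[
R=\{r\in\Z^d:\|r\|_\infty\le\kappa|J|\}.
\]
For $r\in R$, let $c_\sigma(r)$ be the least value of $\sum_{j\in J_\sigma\setminus B}z_j$ over the integers $0\le z_j<\kappa$ with $\sum_{j\in J_\sigma\setminus B}z_j\bar a_j=r$. If there are no such integers, put $c_\sigma(r)=\infty$ and read any inequality below that contains it as false. Dynamic programming over the columns of a group computes $c_\sigma$ in time polynomial in $\kappa$, $|J|$, and $|R|$.

\emph{The groups outside $\Theta$.} For each binary word $\pi$ of length at most $p$ and each $r\in R$, define a quantifier-free formula $D_{\pi,r}(l)$ by
\[
D_{\pi,r}\ \equiv\
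\begin{cases}
c_\pi(r)\le l_\pi & \text{if $\pi$ has length $p$ and }\pi\notin\Theta,\\[2pt]
\text{the truth value of } r=0 & \text{if }\pi\in\Theta,\\[2pt]
\displaystyle\bigvee_{r',r''\in R,\ r'+r''=r} D_{\pi0,r'}\land D_{\pi1,r''} & \text{if $\pi$ has length less than $p$.}
\end{cases}
\]
By induction from the leaves, $D_{\pi,r}$ has the following meaning. Consider the groups $\sigma\notin\Theta$ that extend $\pi$. Their columns outside $B$ can be given values $0\le z_j<\kappa$ so that the values in each group $\sigma$ sum to at most $l_\sigma$, and so that $\sum z_j\bar a_j=r$. For the empty word $\varepsilon$, the formula $D_{\varepsilon,r}$, written out as a tree, has at most $(2|R|)^p$ atoms.

\emph{The groups in $\Theta$.} For $r\in R$ and $\rho=(\rho_\sigma)\in R^\Theta$, and a tuple $o$ of $d$ new variables, let
\[
\begin{aligned}
E_{r,\rho}\ \equiv\ \exists t.\ \exists^+(z_j)_{j\in X}.\ \ & G(t,v)\ \land\ t=o+r+\sum_{\sigma\in\Theta}\rho_\sigma+\sum_{j\in X}z_j\bar a_j\\
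&\land\ \bigwedge_{\sigma\in\Theta}\Big(c_\sigma(\rho_\sigma)+\sum_{j\in X\cap J_\sigma}z_j\le l_\sigma\Big).
\end{aligned}
\]
This is an existential $\PA$ formula, and its length is polynomial in $p+q+d+\ell$. Apply Fact~\ref{fac:qe} to it, and \emph{afterwards} substitute $\sum_\sigma l_\sigma a_{j_\sigma}$ for $o$. Call the result $E'_{r,\rho}$.

The required solution of~\eqref{eq:reduced} exists iff $D_{\varepsilon,r}\land E'_{r,\rho}$ holds for some $r$ and $\rho$. Indeed, given a solution, take $\rho_\sigma$ to be the contribution of group $\sigma\in\Theta$ to the last sum in~\eqref{eq:reduced}, and $r$ to be the contribution of all other groups. Conversely, the witnesses for $D_{\varepsilon,r}$, for $E_{r,\rho}$, and for the minima $c_\sigma(\rho_\sigma)$ concern disjoint sets of columns, and together they form such a solution.

The output is the disjunction of the formulas $D_{\varepsilon,r}\land E'_{r,\rho}$ over all $B$, $r$, and $\rho$. It has at most $|\mathcal B|\cdot|R|^{d+1}$ disjuncts. Because $|R|=(2\kappa|J|+1)^d$, both their number and the time to construct each of them are $2^{\poly(p+q+d+\ell)}$.
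\end{proof}

Substituting $|s_\sigma|$ for $l_\sigma$ in Lemma~\ref{lem:arith} eliminates the block~\eqref{eq:block}. A universal block is handled by negating before and after. We have proved the following.

\begin{theorem}\label{thm:qe}
Given a $\Sigma_1$ or $\Pi_1$ formula of $\BAPA$ of length $\ell$, one can compute in time $2^{\poly(\ell)}$ a quantifier-free formula, with no additional free variables, that is equivalent to it over all finite universes.
\end{theorem}

\subsection{Reduction to $\PA$ with One Block Fewer}\label{sec:beta}

Given a prenex sentence $F$ of length $\ell$, the algorithm $\beta$ eliminates the innermost block by Theorem~\ref{thm:qe} and applies $\alpha$ to the result. The two exponential costs do not compose. The intermediate sentence has length $2^{\poly(\ell)}$ but still has at most $\ell$ set variables, and by Fact~\ref{fac:alpha} the cost of $\alpha$ is exponential only in the number of set variables.

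\begin{theorem}\label{thm:beta}
Let $k\ge1$. Given a $\Sigma_k$ sentence $F$ of $\BAPA$ of length $\ell$, the algorithm $\beta$ computes in time $2^{\poly(\ell)}$ a $\Sigma_{k-1}$ formula $\beta(F)(u)$ of $\PA$ such that $F$ holds in a universe of size $u$ iff $\beta(F)(u)$ holds. The same is true for $\Pi_k$ and $\Pi_{k-1}$.
\end{theorem}

\section{Complexity}\label{sec:complexity}

We now prove that the bounds given by $\beta$ are optimal. Section~\ref{sec:mul} uses sets as arrays of integers to define multiplication by very large numbers. Section~\ref{sec:residues} describes computations by remainders, and Section~\ref{sec:reduction} combines the two. The construction has parameters $n\ge2$ and $m\ge1$, which determine
\[
N=2^n-1,\qquad K_j=16^{N^j}\quad(0\le j\le m).
\]
Note that $K_0=16$ and $K_{j+1}=K_j^N$. The classification in Section~\ref{sec:exact} needs only $m=1$; larger values of $m$ are used in Section~\ref{sec:quadratic}. When we count \emph{symbols}, a variable or a constant counts as one symbol.

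\subsection{Multiplication on Large Intervals}\label{sec:mul}

In the formulas of this subsection, $I,B,C,D,X,Y,Z$, possibly with indices, are set variables. All other variables are integers.

Number the cubes of $I_1,\ldots,I_n$ in binary as $C_0,\ldots,C_N$, and call them \emph{cells}. A tuple $\bar B$ of $n$ sets, each equal to $\emptyset$ or $\Univ$, serves as the address of a cell. Put
\[
\begin{aligned}
\m{Bits}(\bar B)&\equiv\textstyle\bigwedge_j (B_j=\emptyset\lor B_j=\Univ),\\
\m{cell}(\bar B)&=\textstyle\bigcap_j\big((I_j\cap B_j)\cup(I_j^c\cap B_j^c)\big),\\
\m{num}(\bar B)&=|B_1|+2(|B_2|+2(\cdots+2|B_n|)).
\end{aligned}
\]
We keep the first and the last cell in variables named $C_0$ and $C_N$, and define
\[
\begin{aligned}
\m{Work}\ \equiv\ & M\ge1\ \land\ C_0=\textstyle\bigcap_jI_j^c\ \land\ C_N=\bigcap_jI_j\ \land\ \forall\bar B.\,\big(\m{Bits}(\bar B)\imp|\m{cell}(\bar B)|=M\big),\\
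\m{Succ}(D,D')\ \equiv\ & \exists\bar B,\bar B'.\ \m{Bits}(\bar B)\land\m{Bits}(\bar B')\land\m{num}(\bar B')=\m{num}(\bar B)+|\Univ|\\
&\qquad\qquad\land D=\m{cell}(\bar B)\land D'=\m{cell}(\bar B').
\end{aligned}
\]
Both formulas have $O(n)$ symbols. If $\m{Work}$ holds, then each cell has $M$ elements, and $\m{Succ}(D,D')$ holds exactly for the pairs $(C_i,C_{i+1})$. A set $X$ then stores the array $X[i]=|X\cap C_i|$, and every array of $N+1$ integers from $[0,M]$ is stored by some set.

\begin{lemma}\label{lem:mul}
One can construct, in time polynomial in $n+m$, a formula $\m{Mul}(k,a,q,v)$ with $O(n+m)$ symbols such that, whenever $\m{Work}$ holds and $q\ge0$,
\[
\m{Mul}(k,a,q,v)\iff k=K_m\le M\ \land\ 0\le a<k\ \land\ v=aq\le M.
\]
For $m=1$ it is a $\Sigma_2$ formula.
\end{lemma}
\begin{proof}
We define formulas $P_1,\ldots,P_m$ such that $P_j$ has the stated property with $K_j$ in place of $K_m$. Each of them multiplies $a$ by $q$ digit by digit. Let $\m{Ends}$ be the quantifier-free formula
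\[
(X[0],Y[0],Z[0])=(0,0,1)\ \land\ (X[N],Y[N],Z[N])=(a,v,k).
\]
Abbreviate $|X\cap D|$ by $x$ and $|X\cap D'|$ by $x'$, and similarly for $Y$ and $Z$. Define
\[
P_j(k,a,q,v)\ \equiv\ \exists X,Y,Z.\ \m{Ends}\land\forall D,D'.\,\big(\m{Succ}(D,D')\imp\m{Step}_j\big),
\]
using fresh bound variables at each level, where
\[
\begin{aligned}
\m{Step}_1&\ \equiv\ z'=16z\ \land\ \textstyle\bigvee_{e=0}^{15}\,(x'=16x+e\ \land\ y'=16y+e\cdot q),\\
\m{Step}_{j+1}&\ \equiv\ \exists b,e,f.\ \forall\hat a,\hat q,\hat v.\ \big((\hat a,\hat q,\hat v)\in\Delta\ \imp\ P_j(b,\hat a,\hat q,\hat v)\big),\\
\Delta&\ =\ \{(e,q,f),\ (b-1,x,x'-x-e),\ (b-1,y,y'-y-f),\ (b-1,z,z'-z)\}.
\end{aligned}
\]
Membership in $\Delta$ abbreviates a disjunction of four conjunctions of equations. The second component of each triple in $\Delta$ is nonnegative, so the induction hypothesis applies to all four uses of $P_j$.

Suppose that $P_j(k,a,q,v)$ holds, and let $b=K_{j-1}$. Directly for $j=1$, and by the induction hypothesis for $j>1$, for each $i<N$ there is a digit $0\le e<b$ with
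\[
X[i+1]=bX[i]+e,\qquad Y[i+1]=bY[i]+eq,\qquad Z[i+1]=bZ[i].
\]
Therefore $Z[i]=b^i$, $0\le X[i]<b^i$, and $Y[i]=qX[i]$ for all $i$. For $i=N$ this gives $k=K_j$, $0\le a<k$, and $v=aq$. Both $k$ and $v$ are sizes of subsets of a cell, so they are at most $M$.

Conversely, suppose that $k=K_j\le M$, $0\le a<k$, and $v=aq\le M$. Take $X[i]=\lfloor a/b^{N-i}\rfloor$, $Y[i]=qX[i]$, and $Z[i]=b^i$. These numbers lie in $[0,M]$ and satisfy the three equations above. The products $eq$, $(b-1)x$, $(b-1)y$, $(b-1)z$ are at most $y',x',y',z'$, respectively, hence at most $M$, and also $b\le M$. So $\m{Step}_j$ holds for all consecutive cells.

For $m=1$, let $\m{Mul}$ be $P_1$ in prenex form. The quantifiers of $\m{Succ}$ become universal, so this is a $\Sigma_2$ formula. For $m>1$, the formula $P_m$ has $O(m)$ symbols apart from $m$ copies of $\m{Succ}$, which we merge as follows. Put $P_m$ into prenex form, treating $\m{Succ}$ as atomic. In the matrix $\mu$, the atoms $\m{Succ}(D_j,D_j')$, $1\le j\le m$, occur only negatively. Let $\mu'$ be the result of replacing the $j$th of them by $s_j=1$. By monotonicity, $\mu$ is equivalent to
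\[
\exists s_1,\ldots,s_m.\ \mu'\land\forall D,D'.\,\Big(\m{Succ}(D,D')\imp\bigwedge_{j=1}^m(D=D_j\land D'=D_j'\imp s_j=1)\Big).
\]
Replacing $\mu$ by this formula gives $\m{Mul}$, with $O(n+m)$ symbols.
\end{proof}

\subsection{Describing Computations by Remainders}\label{sec:residues}

Let
\begin{equation}\label{eq:constants}
T=2^{N^m},\qquad H=T^2,\qquad K=H^2=K_m.
\end{equation}
We use an intermediate language of \emph{residue formulas}. It has \emph{large} variables, which range over $\N$, and \emph{small} variables, which range over $[0,K)$. A \emph{small term} is a small variable or an expression $x\bmod s$, where $x$ is a large variable and $s$ is a small term. By convention $x\bmod0=0$. Atoms are linear equations and inequalities in small terms and the constants $T$ and $H$. Large variables thus occur only on the left of $\bmod$.

\paragraph{Codes of functions.}
We represent a function on $[0,H)$ as a linked list whose nodes are moduli. A \emph{code} is a tuple $c=(h,x_0,x_1,x_2,x_3)$, with $h$ small and the other components large. Define
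\[
\begin{gathered}
\m{node}(d)\equiv (H<d\land x_0\bmod d=0),\\
\m{key}(d)=x_1\bmod d,\qquad \m{val}(d)=x_2\bmod d,\qquad \m{next}(d)=x_3\bmod d.
\end{gathered}
\]
Let $\m{Valid}(c)$ state that, for all small $d$ and $e$,
\begin{itemize}
\item $\m{node}(h)\land\m{key}(h)=0$;
\item $\m{node}(d)\land\m{key}(d)+1<H\ \imp\ \m{node}(\m{next}(d))\land\m{key}(\m{next}(d))=\m{key}(d)+1$;
\item $\m{node}(d)\land\m{node}(e)\land\m{key}(d)=\m{key}(e)\ \imp\ d=e$.
\end{itemize}
This is a universal formula. Nevertheless, it guarantees by induction that each $a\in[0,H)$ is the key of exactly one node $d$. A valid code therefore \emph{represents} the function $a\mapsto\m{val}(d)$. The pointers are what lets us assert totality without another alternation.

\begin{lemma}\label{lem:codes}
If $H$ is sufficiently large, then every function $f\colon[0,H)\to[0,H)$ is represented by a valid code.
\end{lemma}
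\begin{proof}
By Chebyshev's estimate there are primes $K>p_0>p_1>\cdots>p_{H-1}>H$. Let $x_0$ be their product and let $h=p_0$. A product of two of these primes exceeds $H^2=K$, so the nodes in $[0,K)$ are exactly the $p_a$. By the Chinese remainder theorem, choose $x_1$, $x_2$, $x_3$ whose remainders modulo $p_a$ are $a$, $f(a)$, and $p_{a+1}$, respectively, where $p_H=0$. All three numbers are less than $p_a$.
\end{proof}

\paragraph{Computations.}
Fix $i\ge1$ and a language $L$ accepted by an alternating machine with $i$ phases, the first existential, all of whose computations on a word $w$ halt within $t(|w|)\ge|w|$ steps. A deterministic one-tape machine $\mathcal D$ simulates it in $t(|w|)^{O(1)}$ steps if the binary choices of phase $j$ are supplied on an additional track $f_j$. Thus
\begin{equation}\label{eq:machine}
w\in L\iff\exists f_1\,\forall f_2\cdots Q_if_i.\ \mathcal D\text{ accepts }(w,f_1,\ldots,f_i).
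\end{equation}
We may assume that $\mathcal D$ starts on square $1$, never moves to the left of it, and on halting repeats an accepting or a rejecting configuration forever. Identify the possible contents of a square, including the state when the head is present, and a separator $\#$ with an initial segment of $\N$. Call $(n,m)$ \emph{adequate} for $w$ if $\mathcal D$ always halts in fewer than $T-2$ steps, all these symbols are less than $H$, and Lemma~\ref{lem:codes} applies.

Assume adequacy. Write the first $T$ configurations one after another, each as $\#$ followed by the squares $1,\ldots,T-1$. The resulting function $g$ on $[0,H)$ is the only function that satisfies the following conditions, for a finite table $\delta$ that depends on $\mathcal D$ and has $\delta(\cdot,\#,\cdot)=\#$.
\begin{enumerate}
\item $g(0)=g(T)=\#$.
\item For $0<a<T$, the value $g(a)$ is the initial content of square $a$. It is determined by $a$, $w$, and the bits $f_1(a),\ldots,f_i(a)$.
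\item $g(a+T+1)=\delta(g(a),g(a+1),g(a+2))$ whenever $a+T+1<H$.
\end{enumerate}
Represent $g$ by a code $c$ and $f_j$ by a code $c_j$, reading every nonzero value of the latter as the bit $1$. To refer to a value such as $g(a+1)$, quantify universally over a node $d$ of $c$ with $\m{key}(d)=a+1$ and use $\m{val}(d)$. For valid codes, conditions 1--3 then become a universal residue formula $\m{Table}(c_1,\ldots,c_i,c)$. It has $O(|w|+1)$ symbols, and only a constant number of distinct small terms.

Let $\m{Out}(c)$ be the universal formula saying that no value of $g$ contains the rejecting state if $i$ is odd, and that none contains the accepting state if $i$ is even. Put
\[
\begin{aligned}
\Psi_i&\ \equiv\ \exists c_i,c.\ \m{Valid}(c_i)\land\m{Valid}(c)\land\m{Table}(c_1,\ldots,c_i,c)\land\m{Out}(c),\\
\Psi_j&\ \equiv\ \exists c_j.\ \m{Valid}(c_j)\land\lnot\Psi_{j+1}\qquad(1\le j<i).
\end{aligned}
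\]
Every valid code determines a track. By Lemma~\ref{lem:codes}, every track and every computation $g$ has a valid code. Hence $\Psi_i$ says that some $f_i$ makes $\mathcal D$ accept if $i$ is odd, and reject if $i$ is even. Unfolding the negations and comparing with~\eqref{eq:machine}, we see that $\Psi_1$ is true iff $w\in L$.

\subsection{Reduction to $\BAPA$ Sentences}\label{sec:reduction}

Lemma~\ref{lem:mul} handles only numbers up to $M$, whereas large variables are unbounded. We resolve this by requiring $M$ to be a multiple of every modulus.

\begin{lemma}\label{lem:reduction}
Fix $L$ and $i$ as above. Given $w$ and adequate $(n,m)$, let $s=|w|+n+m$. One can construct in time $\poly(s)$ prenex $\BAPA$ sentences $\Phi$ and $\Phi'$ of length $O(s\log s)$ such that
\[
w\in L\iff\Phi\text{ is satisfiable}\iff\Phi'\text{ is valid}.
\]
If $m=1$, then $\Phi$ is a $\Sigma_{i+2}$ sentence.
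\end{lemma}
\begin{proof}
Regard $T,H,K$ as integer variables, and let
\[
\m{Rem}(x,d,r)\ \equiv\ (d=0\land r=0)\ \lor\ \big(0\le r<d\land\exists^+q.\ \m{Mul}(K,d,q,x-r)\big).
\]
Suppose that $\m{Work}$ holds and $K=K_m\le M$. By Lemma~\ref{lem:mul}, for $0\le x\le M$ and $0\le d<K$ the formula $\m{Rem}(x,d,r)$ holds iff $r=x\bmod d$.

Translate a universal residue formula $\forall\bar d.\,\varphi$ as follows. Introduce a variable $r$ for each distinct subterm $x\bmod s'$, together with the condition $\m{Rem}(x,d',r)$, where $d'$ is the variable that stands for $s'$. Let $\varphi'$ be $\varphi$ with the subterms replaced by their variables, and put
\[
(\forall\bar d.\,\varphi)^*\ \equiv\ \forall\bar d,\bar r.\ \Big(\bigwedge_{d\in\bar d}0\le d<K\ \land\ \bigwedge\m{Rem}(x,d',r)\Big)\imp\varphi'.
\]
Under the assumptions above, this translation is correct when the large variables have values in $[0,M]$. Define $\Psi_j^*$ by translating $\m{Valid}$, $\m{Table}$, and $\m{Out}$ in this way, and restricting the small components of codes to $[0,K)$ and the large ones to $[0,M]$. Treating $M$ itself as a large variable, let
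\[
\m{Setup}\ \equiv\ \m{Work}\land T\ge0\land H\ge0\land\m{Mul}(K,T,T,H)\land\m{Mul}(K,H,H,K)\land(\forall d.\ M\bmod d=0)^*.
\]
By Lemma~\ref{lem:mul}, $\m{Setup}$ holds iff $\m{Work}$ holds, $T,H,K$ have the values~\eqref{eq:constants}, $K\le M$, and $M$ is a multiple of $1,\ldots,K-1$. It is satisfiable, for instance with $M=K!$.

Under $\m{Setup}$, replacing the value $x$ of a large variable by $x\bmod M$ changes no small term. The restriction to $[0,M]$ is therefore harmless, and in \emph{every} model of $\m{Setup}$ the formula $\Psi_1^*$ holds iff $w\in L$. Let $\Phi$ be the existential closure of $\m{Setup}\land\Psi_1^*$, and let $\Phi'$ be the universal closure of $\m{Setup}\imp\Psi_1^*$, both in prenex form. They contain a constant number of copies of $\m{Mul}$, so they have $O(s)$ symbols of $O(\log s)$ bits each.

Finally, let $m=1$. Then $\m{Mul}$ and $\m{Rem}$ are $\Sigma_2$, so the translation of a universal residue formula is $\Pi_2$. Hence $\m{Setup}$ and $\Psi_i^*$ are $\Sigma_3$. Each step from $\Psi_{j+1}^*$ to $\Psi_j^*$ adds one block, so $\Psi_1^*$ and $\Phi$ are $\Sigma_{i+2}$.
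\end{proof}

\subsection{A Fixed Number of Alternations}\label{sec:exact}

\begin{theorem}\label{thm:main}
Satisfiability of $\Sigma_2$ formulas of $\BAPA$ is $\NEXP$-complete. For every $k\ge3$, satisfiability of $\Sigma_k$ formulas of $\BAPA$ is $\SEE{k-2}$-complete.
\end{theorem}
\begin{proof}
For the upper bounds, add the free variables of the formula to its first block, obtaining a sentence $F$. By Theorem~\ref{thm:beta}, $F$ is satisfiable iff $\exists^+u.\,\beta(F)(u)$ is true. This is a $\Sigma_{k-1}$ sentence of $\PA$ computable in exponential time. By Fact~\ref{fac:haase}, the problem is in $\NEXP$ for $k=2$ and in $\SEE{k-2}$ for $k\ge3$.

For $k=2$, hardness holds already for $\PA$, by Fact~\ref{fac:haase}. For $k\ge3$, let $L\in\SEE{k-2}$, and apply Lemma~\ref{lem:reduction} with $i=k-2$ and $m=1$. Here $T=2^{2^n-1}$, so a suitable polynomial $n$ in $|w|$ is adequate, and the reduction takes polynomial time.
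\end{proof}

In particular, entailment between existential $\BAPA$ formulas, the problem illustrated in Section~\ref{sec:example}, is $\m{coNEXP}$-complete. We next record that neither Theorem~\ref{thm:qe} nor Theorem~\ref{thm:beta} extends to two blocks.

\begin{corollary}\label{cor:optimal}
\leavevmode
\begin{enumerate}
\item There are $\Pi_2$ formulas of $\BAPA$ of length $O(n\log n)$ all of whose quantifier-free equivalents have length $2^{\Omega(2^n)}$.
\item There is no exponential-time reduction from satisfiability of $\Sigma_3$ formulas of $\BAPA$ to truth of $\Sigma_1$ sentences of $\PA$. For $k\ge4$, such a reduction from $\Sigma_k$ to $\Sigma_{k-2}$ would imply $\SEE{k-2}=\SEE{k-3}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, take the $\Sigma_3$ form of $\m{Setup}$ for $m=1$ and leave the variables of its first block free. The formula is satisfiable, and each of its models has at least $\mathrm{lcm}(1,\ldots,K_1-1)=2^{\Omega(K_1)}$ elements. By Fact~\ref{fac:small}, a quantifier-free equivalent has length $K_1^{\Omega(1)}=2^{\Omega(2^n)}$. The second claim follows from Theorem~\ref{thm:main} and Fact~\ref{fac:haase}, because $\NEXP\ne\NNEXP$ by the nondeterministic time hierarchy theorem~\cite{SFM78}.
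\end{proof}

\subsection{An Unbounded Number of Alternations}\label{sec:quadratic}

Kuncak and Rinard~\cite{KR04} decide $\BAPA$ in space $\exp_2(O(\ell^2))$, whereas $\exp_2(O(\ell))$ suffices for $\PA$~\cite{FerranteRackoff79}. Completeness under polynomial-time reductions does not distinguish these bounds. Lemma~\ref{lem:reduction} does, because the length of its output depends on $n+m$ and the simulated time depends on $nm$.

\begin{theorem}\label{thm:quadratic}
There is a constant $c>0$ such that neither the satisfiable nor the valid prenex $\BAPA$ sentences can be recognized in nondeterministic time $\exp_2(c(\ell/\log\ell)^2)$, where $\ell$ is the length of the sentence. Both sets can be decided in space $\exp_2(O((\ell/\log\ell)^2))$.
\end{theorem}
\begin{proof}
The upper bound is the analysis of~\cite{KR04}, with the observation that a sentence of $\ell$ bits has $O(\ell/\log\ell)$ distinct variables. After vacuous quantifiers are deleted, a prenex sentence has $O(\ell/\log\ell)$ blocks, and its image under $\alpha$ has length $2^{O(\ell/\log\ell)}$. Now apply Fact~\ref{fac:rl}.

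For the lower bound, write $\nu=|w|$. By~\cite{SFM78}, there is a language $L$ that is accepted in nondeterministic time $\exp_2(\nu^2)$ but not in nondeterministic time $O(\exp_2(\nu^2/2))$. Apply Lemma~\ref{lem:reduction} with $i=1$, $n=\nu+1$, and $m=2\nu$. Then $T\ge\exp_2(2\nu^2)$, so these parameters are adequate for all but finitely many $w$. The sentences $\Phi$ and $\Phi'$ have length $\ell=O(\nu\log\nu)$, and hence $\ell/\log\ell\le C\nu$ for a constant $C$. An algorithm as in the statement would accept $L$ in nondeterministic time $\poly(\nu)+\exp_2(cC^2\nu^2)$. For $c<1/(2C^2)$ this contradicts the choice of $L$.
\end{proof}

\section{Allowing Infinite Sets}\label{sec:infinite}

Kuncak and Rinard~\cite{KR04} also consider arbitrary universes. The extended language, which we denote $\BAPA^\infty$, has atoms $\m{fin}(b)$ stating that $b$ is finite, and gives $|b|$ the value $0$ when $b$ is infinite.

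The algorithm $\alpha$ then describes a cube by a pair $(l,f)$, where $l\in\N$ is its cardinality, the bit $f$ records finiteness, and $l=0$ is required when $f$ is false. A cube with description $(l,f)$ can be split into parts with descriptions $(l_1,f_1)$ and $(l_2,f_2)$ iff $f=f_1\land f_2$ and, when $f$ is true, $l=l_1+l_2$. Fact~\ref{fac:alpha} thus holds with a description of the universe in place of $u$. To extend our elimination procedure we need one more result.

\begin{fact}[\cite{ES06}]\label{fac:es}
A nonnegative integer combination of vectors from a set $V\subseteq\{0,1\}^d$ is a nonnegative integer combination of at most $2d\log_2(4d)$ vectors from $V$.
\end{fact}

\begin{theorem}\label{thm:infinite}
Theorems~\ref{thm:qe} and~\ref{thm:main} hold for $\BAPA^\infty$ over the class of all universes. So does Theorem~\ref{thm:beta}, with a description of the universe in place of $u$.
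\end{theorem}
\begin{proof}
We first extend Theorem~\ref{thm:qe}. Emptiness of $b$ is expressed by $\m{fin}(b)\land|b|=0$, so we may assume that sets occur only in $|b_i|$ and $\m{fin}(b_i)$ for $1\le i\le d$. Take a disjunction over the possible sets $I\subseteq\{1,\ldots,d\}$ of indices for which $b_i$ is finite. For a fixed $I$, the atoms $\m{fin}(b_i)$ become constants, and an existential $\PA$ formula $G_I(t,v)$ remains.

Let $a_j^I$ be $a_j$ with its coordinates outside $I$ set to zero, and call the column $j$ \emph{null} if $a_j^I=0$. We claim that the quantified sets can be chosen so that exactly the $b_i$ with $i\in I$ are finite and $(|b_1|,\ldots,|b_d|)=t$ iff the following conditions hold.
\begin{enumerate}
\item Every group $\sigma$ with $s_\sigma$ infinite contains a null column.
\item For every $i\notin I$, some group $\sigma$ with $s_\sigma$ infinite contains a null column $j$ with $(a_j)_i=1$.
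\item We have $t=t'+t''$, where $\m{Split}(l,t')$ holds for the vectors $a_j^I$ and $l_\sigma=|s_\sigma|$, and $t''$ is a nonnegative integer combination of vectors $a_j^I$ from groups with $s_\sigma$ infinite.
\end{enumerate}
($\Rightarrow$) The cube of a non-null column lies in a finite $b_i$, so every infinite cube has a null column. Every infinite $s_\sigma$ or $b_i$ contains an infinite cube, which gives conditions 1 and 2. For condition 3, let $t'$ and $t''$ be the contributions of the finite and the infinite sets $s_\sigma$, respectively. In the solution of~\eqref{eq:system}, put $z_j=0$ in the groups of the latter, where $l_\sigma=0$.

($\Leftarrow$) Split each finite $s_\sigma$ according to a solution of~\eqref{eq:system}. From each infinite $s_\sigma$, take the finite parts that $t''$ prescribes for its non-null columns. Divide the rest into infinite parts, one for each null column of the group; there is at least one by condition 1. Then $b_i$ has $t_i$ elements for $i\in I$, and it is infinite for $i\notin I$ by condition 2. This proves the claim.

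Conditions 1 and 2 are quantifier-free formulas of exponential length in the atoms $\m{fin}(s_\sigma)$. By Fact~\ref{fac:es}, the vector $t''$ needs at most $2d\log_2(4d)$ columns. Take a disjunction over all sets $V$ of at most that many columns. In the disjunct for $V$, require $\lnot\m{fin}(s_\sigma)$ for each group that meets $V$, and apply Lemma~\ref{lem:arith} to the vectors $a_j^I$ and the formula
\[
\exists^+(h_j)_{j\in V}.\ G_I\Big(t'+\sum_{j\in V}h_ja_j^I,\ v\Big),
\]
which has polynomial length. There are $2^{\poly(\ell)}$ pairs $(I,V)$, so the total time is $2^{\poly(\ell)}$.

The algorithm $\beta$ and the upper bounds now follow as before. The lower bounds follow by conjoining $\m{fin}(\Univ)$ to the matrix.
\end{proof}

\section{Related Work}

\paragraph{Sets with Cardinality Constraints.}
Decidability of sets with equicardinality goes back to Feferman and Vaught~\cite{FV59}. Kuncak and Rinard~\cite{KR04} gave the algorithm $\alpha$ and an elementary bound, and Revesz~\cite{Revesz04} gave another quantifier elimination procedure. The complexity of the full theory and of its existential fragment was determined in~\cite{KNR06} and~\cite{KR07}. The use of Fact~\ref{fac:es} for sets comes from~\cite{KR07}. Our formulas $D_{\pi,r}$ are a symbolic version of the divide-and-conquer search over Venn regions of Marnette, Kuncak, and Rinard~\cite{MKR05}. These quantifier-free methods are free to choose the sizes of all regions. Under an outer quantifier, exponentially many sizes are instead given as parameters, and Lemma~\ref{lem:patterns} is what handles them.

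\paragraph{Presburger Arithmetic.}
Berman~\cite{Berman80} characterized the complexity of the full theory. For bounded alternation, upper bounds are due to Reddy and Loveland~\cite{RL78}, lower bounds to F\"urer~\cite{Furer82} and Gr\"adel~\cite{Gradel89}, and the classification to Haase~\cite{Haase14}. In particular, the hardness half of Theorem~\ref{thm:main} for $k=2$ is Gr\"adel's. We use the exponential elimination of an integer block~\cite{HKMMZ24} as a subroutine; see also the procedure of Chistikov, Mansutti, and Starchak~\cite{CMS24}.

\paragraph{Lower Bound Techniques.}
The recursive definition of bounded multiplication, and the device for keeping a single recursive occurrence, appear in Fischer and Rabin~\cite{FischerRabin74}. Trading the length of quantifier blocks against their number is in the spirit of~\cite{Furer82}. Coding long words by remainders modulo primes follows~\cite{Gradel89,Haase14}, and the use of cubes as exponentially many addresses is familiar from lower bounds for Boolean algebras~\cite{Kozen80}. Our construction stores an integer at each address, which shortens the definition of multiplication exponentially at the price of one block. The linked-list codes and the divisibility condition on $M$ ensure that no further block is needed.

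\paragraph{Integer Programming.}
The system~\eqref{eq:system} is a combinatorial $n$-fold integer program in the sense of Knop, Kouteck\'y, and Mnich~\cite{KKM20}, and bounds like Lemma~\ref{lem:circuit} are standard for such programs. That the large coordinates of an optimal solution lie in a face of a regular triangulation is known from the theory of toric ideals and group relaxations~\cite{Sturmfels96,HT03}. Lemma~\ref{lem:patterns} applies this idea and counts the faces using the group structure. Bach, Eisenbrand, Rothvoss, and Weismantel~\cite{BERW23} decide forall-exist statements by a related decomposition into a basic part and a bounded remainder. Their running time is exponential in the number of rows, which is itself exponential in our setting.

\section{Conclusion}

We have determined the complexity of $\BAPA$ for every fixed number of quantifier blocks. The innermost block observes few cardinalities, and this allows it to be eliminated in exponential time. Entailment between existential specifications is consequently no harder with sets than without them. An outer block, in contrast, can be inspected one region at a time by the quantifiers inside it, and has the power of exponentially many integer variables. This accounts both for the jump from $\NEXP$ to $\NNEXP$ at the third block and for the nearly quadratic exponent in the complexity of the full theory.

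\end{document}
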